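\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\sm}{\setminus}

\title{A Proof of Mader's Conjecture on\\
Arc-Disjoint Paths between Adjacent Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every undirected graph of minimum degree $k\ge 1$ has two adjacent vertices that are joined by $k$ edge-disjoint paths. Mader conjectured the directed analogue: every simple digraph of minimum outdegree $k$ has an arc $xy$ such that $k$ arc-disjoint directed paths lead from $x$ to $y$. In 1985, he showed that $k-1$ such paths exist between some two vertices, which need not be adjacent.

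In this paper, we prove the conjecture for every $k$. We add a modular term to the cut function, which records the paths that enter a vertex set from outside and makes induction on vertex sets possible. In a smallest counterexample to the resulting statement, the relevant cuts can be uncrossed, and a counting argument gives a contradiction. The number $k$ of paths is best possible, and the theorem fails if parallel arcs are allowed.
\end{abstract}

\section{Introduction}
Let $D$ be a finite nonempty digraph. We call $D$ \emph{simple} if it has no loops and no parallel arcs; two opposite arcs $xy$ and $yx$ are allowed. For distinct vertices $x$ and $y$, the \emph{local arc-connectivity} $\lambda(x,y)$ is the maximum number of arc-disjoint directed paths from $x$ to $y$. By Menger's theorem, it equals the minimum number of arcs leaving a vertex set that contains $x$ but not $y$. In particular, $\lambda(x,y)$ is at most the outdegree of $x$.

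In undirected graphs, the corresponding degree bound is always attained somewhere. Mader~\cite{Mader73} proved that every simple graph with at least one edge has adjacent vertices $x$ and $y$ that are joined by $\min\{\deg x,\deg y\}$ internally disjoint paths. Pairs whose local edge-connectivity meets the degree bound are called pendent pairs, and the minimum-cut algorithm of Nagamochi and Ibaraki~\cite{NI92} repeatedly finds and contracts them.

Mader~\cite{Mader85} studied the same question for digraphs of minimum outdegree $k$. For internally disjoint paths, he showed that the direct analogue is false: there are digraphs of minimum outdegree $12m$ with at most $11m$ such paths from any vertex to any other. He later proved that a sufficiently large minimum outdegree does force $k$ internally disjoint paths between some two vertices~\cite{Mader95}. For arc-disjoint paths, he proved that there are always distinct vertices $x,y$ with
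\[
\lambda(x,y)\ge k-1
\]
\cite{Mader85}. He conjectured that $k-1$ can be replaced by $k$, and moreover that $x$ and $y$ can be taken to be the tail and the head of an arc. Both parts are recorded as Conjecture~6.22 in the survey of Sullivan~\cite{Sullivan06}.

More recently, Lochet~\cite{Lochet19} showed that a large minimum outdegree forces an immersion of any given transitive tournament, and a proof of the corresponding statement for subdivisions has appeared in~\cite{Subdivision26}. These results give much richer path systems, but they require a larger outdegree and do not make the ends of the paths adjacent.

In this paper, we prove Mader's conjecture in its stronger form.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer and $D$ be a simple digraph of minimum outdegree at least $k$. Then $D$ has an arc $xy$ with $\lambda(x,y)\ge k$.
\end{theorem}

Equivalently, a simple digraph in which every arc leaves some vertex set of outdegree at most $\ell$ has a vertex of outdegree at most $\ell$. For minimally $\ell$-arc-connected digraphs, this conclusion follows from another theorem of Mader~\cite{Mader74}. Theorem~\ref{thm:main} shows that no connectivity assumption is needed for it.

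A natural approach is to pass to a minimal vertex set that is left by fewer than $k$ arcs. The difficulty is that a directed cut separating two vertices of this set may also contain much of its complement. We therefore keep track of the arc-disjoint paths that enter the set from outside, and we allow a few vertices whose outgoing arcs are not required to lie in small cuts. This leads to the notion of a \emph{critical system}. Our main technical result (Theorem~\ref{thm:critical}) states that no critical system exists. Its proof has two parts. We first show that, in a smallest critical system, the minimum cuts between adjacent vertices have shores so large that they meet the shore of every other small cut (Corollary~\ref{cor:meet}). We then cover the vertex set by complements of such shores and count arcs.

The only external result that we use is the integral max-flow min-cut theorem. Uncrossing minimal tight sets by submodularity is a standard technique, for which we refer to Frank~\cite{Frank11}. Counting at the vertices that lie in exactly one member of a family of sets, as in Lemma~\ref{lem:count}, is also a known device; Chandrasekaran and Chekuri~\cite{CC22} use a version of it for hypergraph cuts.

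Section~\ref{sec:systems} introduces systems and tight sets. In Section~\ref{sec:critical}, we define critical systems and reduce Theorem~\ref{thm:main} to their nonexistence. Sections~\ref{sec:tight} and~\ref{sec:covers} contain the two parts of the proof. Finally, Section~\ref{sec:sharp} shows that neither hypothesis of Theorem~\ref{thm:main} can be relaxed.

\section{Systems and Tight Sets}\label{sec:systems}
In this section, we set up the cut function used in the induction and show how it passes to a subset of the vertices. We fix an integer $k\ge2$ and write $\Zp$ for the set of nonnegative integers. For a function $p$ on vertices, $p(X)$ means $\sum_{v\in X}p(v)$. We abbreviate $X\cup\{v\}$ and $X\sm\{v\}$ to $X+v$ and $X-v$.

Let $G$ be a simple digraph on a set $Z$ with $|Z|\ge2$, all of whose outdegrees are at most $k$, and let $e:Z\to\Zp$. One may think of $e(v)$ as the number of paths from outside that enter $Z$ at $v$. Let $d(X,Y)$ be the number of arcs with tail in $X$ and head in $Y$. The \emph{deficiency} $g(v)$ of a vertex $v$ is $k$ minus its outdegree, and its \emph{weight} is $w(v):=g(v)+e(v)$. Put $\rho:=e(Z)$, and define
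\begin{align}
t(X)&:=k|X|-d(X,X)=d(X,Z\sm X)+g(X),\label{eq:t}\\
c(X)&:=d(X,Z\sm X)+e(Z\sm X)=t(X)+\rho-w(X)\label{eq:c}
\end{align}
for $X\subseteq Z$. The function $c$ is submodular, i.e., $c(X)+c(Y)\ge c(X\cap Y)+c(X\cup Y)$. Since $G$ is simple, we have
\begin{equation}\label{eq:simple}
t(X)\ge |X|\,(k-|X|+1).
\end{equation}
Since $w(Z)=t(Z)+\rho$, it follows from \eqref{eq:c} that any disjoint sets $X$ and $Y$ satisfy
\begin{equation}\label{eq:disjoint}
t(X)+t(Y)\le c(X)+c(Y)+t(Z)-\rho.
\end{equation}
A nonempty proper subset $X$ of $Z$ is called \emph{small} if $c(X)\le k-1$.

\begin{definition}[System]
A triple $(G,e,F)$ with $F\subseteq Z$ is called a system if every arc whose tail is not in $F$ leaves a small set. It is called sparse if $t(X)\ge k$ for every nonempty $X\subsetneq Z$.
\end{definition}

A system remains a system if $e$ is decreased. If $Q\subseteq Z$ and $|Q|\ge2$, then the \emph{restriction} $(G[Q],e|_Q,F\cap Q)$ is also a system. Passing to $G[Q]$ does not change $t$ on the subsets of $Q$ and does not decrease any deficiency.

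For a system, we put
\[
N:=\{v\in Z\mid \{v\}\text{ is small}\}=\{v\in Z\mid w(v)\ge\rho+1\},
\qquad L:=F\cup N.
\]

\begin{definition}[Tight Set]
A small set $C$ with $|C|\ge2$ is called tight with root $r\in Z\sm C$ if $c(X)\ge c(C)$ whenever $C\subseteq X\subseteq Z-r$. A minimal tight set is a tight set that has no tight proper subset, with any root.
\end{definition}

If a small set with at least two vertices avoids $y$, then it is contained in a tight set with root $y$: take a superset in $Z-y$ that minimizes $c$. Hence every arc whose tail is not in $L$ leaves a tight set.

\begin{lemma}\label{lem:tight}
Let $C$ be a minimal tight set of a system, with root $r$.
\begin{itemize}
\item[\rm(a)] Every arc of $G[C]$ whose tail is not in $L$ leaves a small set containing $r$.
\item[\rm(b)] Every $X\subseteq C$ with $|X|\ge2$ satisfies $c(X)\ge c(C)$.
\end{itemize}
\end{lemma}

\begin{proof}
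For any $B\subseteq Z-r$, we have $c(B\cup C)\ge c(C)$, and hence $c(B\cap C)\le c(B)$ by submodularity.

For (a), let $xy$ be such an arc, and let $B$ minimize $c$ among the sets that contain $x$ and avoid $y$. Then $B$ is small. If $r\notin B$, then $B\cap C$ is another minimizer. It has at least two vertices because $x\notin N$, so it is a tight proper subset of $C$ with root $y$. This is a contradiction.

For (b), suppose that $c(X)<c(C)$, and let $B$ minimize $c$ subject to $X\subseteq B\subseteq Z-r$. Then $B\cap C$ is another minimizer, so it is tight with root $r$. It differs from $C$ because $c(B\cap C)<c(C)$, which is again a contradiction.
\end{proof}

The next lemma turns paths from a set $R$ into a new function $e'$ on a set $Q$. It holds for any $G$ and $e$.

\begin{lemma}\label{lem:flow}
Let $Q$ and $R$ be disjoint nonempty subsets of $Z$, and let $u:Q\to\Zp\cup\{\infty\}$ satisfy $u\ge e|_Q$. Then there is a function $e':Q\to\Zp$ with $e|_Q\le e'\le u$ such that
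\begin{equation}\label{eq:mincut}
e'(Q)=\min_{R\subseteq Y\subseteq Z\sm Q,\ T\subseteq Q}
\bigl\{d(Y,Z\sm(Y\cup T))+e(Z\sm(Y\cup T))+u(T)\bigr\}
\end{equation}
and
\begin{equation}\label{eq:pay}
e'(Q\sm B)\le d(B\sm Q,Z\sm B)+e(Z\sm B)\qquad(R\subseteq B\subseteq Z).
\end{equation}
\end{lemma}

\begin{proof}
Form a network on $Z$ together with a source $s$ and a sink $s'$. Each arc of $G$ whose tail is not in $Q$ has capacity one, and the other arcs of $G$ are omitted. Add an arc $sv$ of infinite capacity for $v\in R$, an arc $sv$ of capacity $e(v)$ for $v\in Z\sm R$, and an arc $vs'$ of capacity $u(v)$ for $v\in Q$. The right-hand side of \eqref{eq:mincut} is the minimum capacity of a cut.

Start with the flow that sends $e(v)$ units along $s,v,s'$ for each $v\in Q$, and augment it along simple paths to an integral maximum flow. Augmentations never decrease the flow on an arc into $s'$. Let $e'(v)$ be the final flow on $vs'$. Then $e|_Q\le e'\le u$ and \eqref{eq:mincut} hold. The flow that goes from $Z\sm B$ directly to $s'$ is at most the total capacity of the arcs entering $Z\sm B$, which gives \eqref{eq:pay}.
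\end{proof}

For $u\equiv\infty$, the right-hand side of \eqref{eq:mincut} is $\min\{c(Y)\mid R\subseteq Y\subseteq Z\sm Q\}$. Inequality \eqref{eq:pay} implies
\begin{equation}\label{eq:trace}
d(B\cap Q,Z\sm B)+e'(Q\sm B)\le c(B)\qquad(R\subseteq B\subseteq Z).
\end{equation}
Thus, if an arc of $G[Q]$ leaves a small set $B\supseteq R$, then $B\cap Q$ is small with respect to $G[Q]$ and $e'$.

\begin{lemma}\label{lem:descend}
Let $C$ be a minimal tight set of a sparse system with $t(Z)\le k+\rho$. Then every nonempty $Y\subseteq Z\sm C$ satisfies $c(Y)\ge t(C)-k+1$. Moreover, there is a system $(G[C],e',L\cap C)$ with $e'\ge e|_C$ and $e'(C)\ge t(C)-k+1$.
\end{lemma}

\begin{proof}
By \eqref{eq:disjoint}, we have $k+t(C)\le c(Y)+(k-1)+k$, which is the first assertion. For the second, let $r$ be a root of $C$. Apply Lemma~\ref{lem:flow} with $Q=C$, $R=\{r\}$, and $u\equiv\infty$, and use Lemma~\ref{lem:tight}(a) and \eqref{eq:trace}.
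\end{proof}

\section{Critical Systems}\label{sec:critical}
In this section, we state the result that is proved by induction and derive Theorem~\ref{thm:main} from it.

\begin{definition}[Critical System]
A sparse system $(G,e,F)$ is called critical if the following conditions hold.
\begin{itemize}
\item[\rm(C1)] $1\le\rho\le k-2$ and $t(Z)\le k-1+\rho$.
\item[\rm(C2)] $2|F|\le k-1$, and $w(v)\ge2$ for every $v\in F$.
\item[\rm(C3)] $e(v)+|F-v|\le k-1$ for every $v\in Z$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:critical}
There is no critical system.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:critical}]
The case $k=1$ is trivial. Let $k\ge2$, and suppose that $\lambda(x,y)\le k-1$ for every arc $xy$ of $D$. By deleting arcs and then passing to a strong component that no arc leaves, we may assume that $D$ is strongly connected and all its outdegrees equal $k$. Then $(D,0,\varnothing)$ is a system with $c=t$ and $L=\varnothing$. Let $C$ be a minimal tight set, with root $r$, and let $W$ be an inclusion-minimal nonempty subset of $C$ with $t(W)\le k-1$. Then $|W|\ge2$.

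Apply Lemma~\ref{lem:flow} with $Q=W$, $R=\{r\}$, and $u\equiv\infty$. Strong connectivity gives $e'(W)\ge1$, and we decrease $e'$ so that $e'(W)=1$. By Lemma~\ref{lem:tight}(a), \eqref{eq:trace}, and the choice of $W$, the triple $(D[W],e',\varnothing)$ is a sparse system. If $k\ge3$, then it is critical, contrary to Theorem~\ref{thm:critical}.

If $k=2$, let $y$ be the vertex with $e'(y)=1$. It has an in-neighbor $x\in W$, since otherwise $t(W-y)\le t(W)$. In the new system, every set left by $xy$ has $c$-value at least two, a contradiction.
\end{proof}

From now until the end of Section~\ref{sec:covers}, we suppose that Theorem~\ref{thm:critical} is false and fix a critical system $(G,e,F)$ with $|Z|$ minimum. By (C1), we have $k\ge3$ and
\begin{equation}\label{eq:total}
t(Z)\le2k-3,\qquad w(Z)\le k-1+2\rho.
\end{equation}
In particular, $|Z|\ge3$ by \eqref{eq:simple}. Every vertex of $L$ has weight at least two. We call a vertex \emph{avoidable} if it lies outside some small set with at least two vertices. A vertex with an in-neighbor outside $L$ is avoidable.

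\begin{lemma}\label{lem:L}
We have $2|L|\le k+1$, and $e(v)+|L-v|\le k$ for every $v\in Z$. If $N=\varnothing$, then every vertex is avoidable. If $N\ne\varnothing$, then some vertex of $N$ is avoidable.
\end{lemma}

\begin{proof}
If $z_1,z_2\in N$ are distinct, then \eqref{eq:total} gives
\begin{equation}\label{eq:two}
w(Z-z_1-z_2)\le k-3.
\end{equation}
Hence $2(|L|-2)\le k-3$ if $|N|\ge2$. Otherwise, $|L|\le|F|+1$. In both cases, $2|L|\le k+1$. Similarly, if $|N-v|\ge2$, then \eqref{eq:two} gives $e(v)+|L-v|-2\le k-3$. Otherwise, $e(v)+|L-v|\le k$ follows from (C3).

If all in-neighbors of $v$ lie in $L$, then $c(Z-v)\le e(v)+|L-v|$. Therefore, every $v$ with $e(v)+|L-v|\le k-1$ is avoidable. By (C3), this inequality holds whenever $N\subseteq\{v\}$. If $|N|\ge2$, then it holds for a vertex $v\in N$ with $e(v)\le\rho/2$, because $|L-v|\le(k-1)/2$.
\end{proof}

We will mostly use the minimality of $|Z|$ in the following form.

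\begin{lemma}\label{lem:minimal}
Let $Q\subsetneq Z$ satisfy $|Q|\ge2$ and $t(Q)\le2k-3$. Suppose that $N=\varnothing$ or $L\not\subseteq Q$, and put $F':=L\cap Q$.
\begin{itemize}
\item[\rm(a)] We have $2|F'|\le k-1$, and $e(v)+|F'-v|\le k-1$ for every $v\in Q$.
\item[\rm(b)] Let $(G[Q],e',F')$ be a system with $e'\ge e|_Q$ and $e'(Q)\ge t(Q)-k+1$. Then $e'(v)+|F'-v|\ge k$ for some $v\in Q$, and $t(Q)+|F'|\ge2k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (C2) and (C3) if $N=\varnothing$, and from Lemma~\ref{lem:L} if $L\not\subseteq Q$.

For (b), choose an integral $e''$ with $e|_Q\le e''\le e'$ and
\[
e''(Q)=\max\{e(Q),\,t(Q)-k+1\}.
\]
Since $k\le t(Q)\le2k-3$, the sparse system $(G[Q],e'',F')$ satisfies (C1). It satisfies (C2) by (a), as no weight has decreased. By the minimality of $|Z|$, it violates (C3), so $e''(v)+|F'-v|\ge k$ for some $v$. By (a), we then have $e''\ne e|_Q$, and hence $e''(v)\le e''(Q)=t(Q)-k+1$. Both assertions follow.
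\end{proof}

\section{Tight Sets in a Smallest Critical System}\label{sec:tight}
In this section, we show that $N$ is empty and that every tight set meets every small set. If $N\ne\varnothing$, we fix a vertex $z$ that maximizes $w(z)+e(z)$ among the avoidable vertices of $N$. Such a vertex exists by Lemma~\ref{lem:L}.

\begin{proposition}\label{prop:large}
Let $C$ be a minimal tight set, and suppose that $z\notin C$ if $N\ne\varnothing$. Then $t(C)\ge2k-2$.
\end{proposition}

\begin{proof}
Let $r$ be a root of $C$, and suppose that $t(C)\le2k-3$. We try to make $C$ into a critical system. This can fail only if too many of the entering paths end at a single vertex $y$, and in that case we find a critical system outside $C$.

\smallskip
\noindent\textbf{Step 1 (The vertex $y$).}
Put $u(v):=k-1-|(L\cap C)-v|$ for $v\in C$. By Lemma~\ref{lem:minimal}(a), we have $u(v)\ge e(v)$ and $2u(v)\ge k-1$. Apply Lemma~\ref{lem:flow} with $Q=C$, $R=\{r\}$, and this $u$. By Lemma~\ref{lem:tight}(a), the resulting triple $(G[C],e',L\cap C)$ is a system. Since $e'\le u$, Lemma~\ref{lem:minimal}(b) shows that
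\[
e'(C)\le t(C)-k\le k-3.
\]
Let $(Y,T)$ attain the minimum in \eqref{eq:mincut}. Then $T\ne\varnothing$ by Lemma~\ref{lem:descend}, and $|T|\le1$ because $2u(v)\ge k-1$. Write $T=\{y\}$, and put
\[
j:=|(L\cap C)-y|,\qquad h:=j+e(y),\qquad \sigma:=t(Y)-d(Y,\{y\}).
\]
From $u(y)\le t(C)-k$, Lemma~\ref{lem:minimal}(a), and Lemma~\ref{lem:L}, we obtain
\begin{equation}\label{eq:jh}
t(C)+j\ge2k-1,\qquad j\ge2,\qquad h\le k-1,\qquad h+|L\cap Y|\le k.
\end{equation}
The choice of $(Y,T)$ means that $c(Y)-d(Y,\{y\})+k-1-h\le t(C)-k$. Adding the inequality $t(Y)+t(C)\le c(Y)+c(C)+k-1$ from \eqref{eq:disjoint}, we get
\begin{equation}\label{eq:sigma}
\sigma\le c(C)-(k-h)\le h-1.
\end{equation}
Since $t(Y)\ge k$, it follows that
\[
d(Y,\{y\})\ge k-h+1\ge\max\{2,\,|L\cap Y|+1\}.
\]
Thus $|Y|\ge2$, and $y$ has an in-neighbor outside $L$. In particular, $y$ is avoidable.

\smallskip
\noindent\textbf{Step 2 (Every tight set meets $C$).}
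Otherwise, some minimal tight set $A$ is disjoint from $C$. As $j\ge2$, we have $L\not\subseteq A$. Either $t(A)\ge2k-2$, or Lemmas~\ref{lem:descend} and~\ref{lem:minimal}(b) apply to $A$. In both cases, $t(A)+|L\cap A|\ge2k-2$. Together with \eqref{eq:jh} and \eqref{eq:disjoint}, this gives
\[
4k-3\le t(A)+t(C)+|L|\le3(k-1)+|L|.
\]
Hence $|L|\ge k$, contrary to Lemma~\ref{lem:L}.

\smallskip
\noindent\textbf{Step 3 (Deleting arcs that leave $C$).}
We claim that one can delete at most $k-h$ arcs from $C$ to $Z\sm C$ so that the new function $\bar c$ satisfies
\begin{equation}\label{eq:solid}
\bar c(X)\ge\bar c(C)\qquad(\varnothing\ne X\subseteq C).
\end{equation}
Each such deletion lowers $\bar c(C)$ by one and every $\bar c(X)$ by at most one. By Lemma~\ref{lem:tight}(b), only singletons can violate \eqref{eq:solid}. If $\bar c(\{v\})<\bar c(C)$, then some remaining arc goes from $C-v$ to $Z\sm C$. Deleting it lowers $\bar c(C)-\bar c(\{v\})$ by one and increases no other such difference. Initially, $c(C)-c(\{v\})\le w(v)-\rho-1$. Thus the process ends after at most
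\[
\Delta:=\sum_{v\in N\cap C}\bigl(w(v)-\rho-1\bigr)
\]
deletions, and it suffices to prove $\Delta+h\le k$.

Put $n:=|N\cap C|$. If $n=0$, this follows from \eqref{eq:jh}. Let $n\ge1$. Then $z\in N\sm C$, so
\[
\Delta+n(\rho+1)+w(C\sm N)=w(C)\le k-2+\rho.
\]
If $y\notin N$, then $w(C\sm N)\ge e(y)+j-n$. If $y\in N$ and $n\ge2$, then $w(C\sm N)\ge j-n$ and $n\rho\ge\rho+e(y)$. In both cases, the left-hand side is at least $\Delta+\rho+h$, as required. It remains to consider $N\cap C=\{y\}$. Since $y$ is avoidable, the choice of $z$ gives
\[
2\bigl(w(y)+e(y)\bigr)\le w(y)+w(z)+\rho\le w(Z)-2j+\rho\le k-1+3\rho-2j.
\]
Therefore, $\Delta+h=w(y)+e(y)+j-\rho-1\le(k-3+\rho)/2\le k$, which proves the claim.

\smallskip
\noindent\textbf{Step 4 (A system on $Y+y$).}
Let $\bar d$ count the arcs that remain after Step~3. Apply Lemma~\ref{lem:flow} to the remaining digraph with $Q=Y$, $R=C$, and $u\equiv\infty$. Call the resulting function $e_1$, and put $\rho_1:=e_1(Y)$. Any $X$ with $C\subseteq X\subseteq Z\sm Y$ avoids $r$, so $c(X)\ge c(C)$. By Step~3 and \eqref{eq:sigma},
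\begin{equation}\label{eq:rho1}
\rho_1\ge c(C)-(k-h)\ge\sigma.
\end{equation}
Let $B$ be any set that meets $C$, and put $M:=Z\sm(B\cup C)$. Applying \eqref{eq:pay} to $B\cup C$ and \eqref{eq:solid} to $B\cap C$, we obtain
\begin{align*}
e_1(Y\sm B)&\le d(B\sm Y,M)+e(M)+\bar d(C\sm B,Z\sm C),\\
\bar d(C\sm B,Z\sm C)&\le d(B\cap C,C\sm B)+e(C\sm B).
\end{align*}
Since $Z\sm B$ is the disjoint union of $M$ and $C\sm B$, these inequalities imply
\begin{equation}\label{eq:meetpay}
d(B\cap Y,Z\sm B)+e_1(Y\sm B)\le c(B).
\end{equation}

Let $G_1$ be the digraph on $Y+y$ formed by the arcs of $G$ from $Y$ to $Y+y$, and set $e_1(y):=0$. We mark the quantities associated with $G_1$ and $e_1$ by the subscript $1$. Every arc of $G_1$ whose tail is not in $L$ leaves a tight set $B$ of the original system. By Step~2 and \eqref{eq:meetpay}, we have $c_1(B\cap(Y+y))\le k-1$. Thus $(G_1,e_1,L\cap Y)$ is a system. It is sparse because $t_1\ge t$. Moreover, $g_1(Y)=\sigma$ and $g_1(y)=k$, so \eqref{eq:rho1} gives
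\[
t_1(Y+y)\le k+\rho_1,\qquad w_1(Y)=\sigma+\rho_1\le2\rho_1.
\]
It follows that $|N_1\cap Y|\le1$. If $x\in N_1\cap Y$, then $g_1(x)+e_1(x)\ge\rho_1+1$, while each summand is at most $\rho_1$. Hence
\begin{equation}\label{eq:x}
g_1(x)\ge1,\qquad e_1(x)\ge1.
\end{equation}

\smallskip
\noindent\textbf{Step 5 (A smaller critical system).}
The new system has a small set with at least two vertices that avoids $y$. This is clear if $y$ has an in-neighbor outside $L_1$. Otherwise, $Y$ is such a set, since
\[
c_1(Y)=d(Y,\{y\})\le|L\cap Y|+1\le|L|-1\le k-1.
\]
Thus the new system has a minimal tight set $A\subseteq Y$. By \eqref{eq:c} and \eqref{eq:sigma},
\[
t(A)=c_1(A)-\rho_1+w_1(A)\le k-1+\sigma\le k-2+h.
\]
The number $q:=t(A)-k+1$ therefore satisfies $1\le q\le h-1\le k-2$.

If $e(A)\ge q$, then the restriction $(G[A],e|_A,F\cap A)$ is critical, a contradiction. So $e(A)<q$. Put $F_2:=L_1\cap A$. Lemma~\ref{lem:descend}, applied to the new system, gives a system $(G[A],e_2,F_2)$ with $e_2\ge e_1|_A\ge e|_A$ and $e_2(A)\ge q$. We decrease $e_2$ until $e_2(A)=q$, keeping $e_2\ge e|_A$, and keeping $e_2(x)\ge1$ if there is a vertex $x\in N_1\cap A$. This is possible by \eqref{eq:x} and $e(A)<q$.

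The resulting system is sparse and satisfies (C1). The set $F_2$ consists of $L\cap A$ and possibly $x$. Each of its vertices has weight at least two in this system, and
\[
|F_2|\le|L\cap Y|+1\le|L|-1\le(k-1)/2.
\]
Hence (C2) holds. Finally, if $x\in N_1\cap A$ and $v\ne x$, then $e_2(v)\le q-1$. Consequently, every $v\in A$ satisfies
\[
e_2(v)+|F_2-v|\le q+|L\cap Y|\le h-1+|L\cap Y|\le k-1
\]
by \eqref{eq:jh}. Thus the system is critical, contrary to the minimality of $|Z|$.
\end{proof}

\begin{corollary}\label{cor:meet}
We have $N=\varnothing$. Every small set has at least three vertices and meets every tight set.
\end{corollary}

\begin{proof}
If $N\ne\varnothing$, then $z$ is avoidable, so some minimal tight set $C$ avoids $z$. Then $w(C)\le k-2+\rho$, and \eqref{eq:c} gives $t(C)\le2k-3$, contrary to Proposition~\ref{prop:large}.

Thus no singleton is small, and every weight is at most $\rho$. By \eqref{eq:c} and \eqref{eq:simple}, a set $X$ of two vertices satisfies $c(X)\ge2k-2-\rho\ge k$.

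By Proposition~\ref{prop:large} and \eqref{eq:c}, every minimal tight set, and hence every tight set, has weight at least $k-1+\rho$. By sparsity and \eqref{eq:c}, every small set has weight at least $\rho+1$. The sum of these bounds exceeds $w(Z)$.
\end{proof}

\begin{corollary}\label{cor:absorb}
Let $R$ be a small set such that $c(X)\ge c(R)$ for every nonempty $X\subseteq R$. Then every arc $xy$ with $x\notin F$ and $y\notin R$ leaves a small set containing $R$.
\end{corollary}

\begin{proof}
Since $L=F$, the arc leaves a tight set $B$. By Corollary~\ref{cor:meet}, the set $B\cap R$ is nonempty, so $c(B\cap R)\ge c(R)$. Submodularity gives $c(B\cup R)\le c(B)\le k-1$.
\end{proof}

\section{Minimum Covers}\label{sec:covers}
In this section, we complete the proof of Theorem~\ref{thm:critical}. By Corollary~\ref{cor:meet} and Lemma~\ref{lem:L}, every vertex lies outside some small set.

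\begin{definition}[Minimum Cover]
A sequence $(A_1,\dots,A_m)$ of small sets is called a cover if their complements cover $Z$. It is called a minimum cover if $m$ is as small as possible.
\end{definition}

Consider a minimum cover, and put $I(v):=\{i\mid v\notin A_i\}$ for $v\in Z$. The \emph{private parts}
\[
Q_i:=\{v\mid I(v)=\{i\}\}=\bigcap_{l\ne i}A_l\qquad(i=1,\dots,m)
\]
are nonempty and pairwise disjoint, and $m\ge2$. Replacing $A_i$ by any small set disjoint from $Q_i$ gives another minimum cover with the same $Q_i$. If $Q_i$ is a singleton, we denote its vertex by $x_i$. We also put
\[
O:=\{v\mid |I(v)|\ge2\},\qquad O_{il}:=\{v\mid I(v)=\{i,l\}\}\quad(i\ne l).
\]
An arc $xy$ leaves exactly $|I(y)\sm I(x)|$ members of the cover. Let $a$ be the number of arcs that have their tail outside $O$ and leave at least two members. For $P\subseteq O$, let $\beta(P)$ be the sum of $w(P)$ and the number of arcs that have their tail in $P$ and leave at least one member.

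\begin{lemma}\label{lem:count}
Every minimum cover satisfies
\begin{equation}\label{eq:count}
\sum_{i=1}^m\bigl(t(Q_i)-c(A_i)\bigr)+a+\beta(O)\le k-1,
\end{equation}
and each term of the sum is at least one.
\end{lemma}

\begin{proof}
Exactly $t(Q_i)-g(Q_i)$ arcs leave $Q_i$, and each of them leaves some member of the cover. Moreover, $\sum_v e(v)|I(v)|\ge\rho+e(O)$. Therefore,
\[
\sum_{i=1}^m c(A_i)\ge\sum_{i=1}^m\bigl(t(Q_i)-g(Q_i)\bigr)+a+\bigl(\beta(O)-w(O)\bigr)+\rho+e(O).
\]
Since $\sum_i g(Q_i)=t(Z)-g(O)$, the left-hand side of \eqref{eq:count} is at most $t(Z)-\rho\le k-1$. The last assertion follows from $t(Q_i)\ge k$.
\end{proof}

\begin{lemma}\label{lem:private}
If a minimum cover has $|Q_i|\ge2$, then all its other private parts are singletons, and
\begin{equation}\label{eq:private}
m+a+\beta(O)\le|F\cap Q_i|.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ minimize $c$ among the nonempty subsets of $Z\sm Q_i$. Then $c(R)\le c(A_i)$, so $R$ is small. Applying Lemma~\ref{lem:count} to the cover in which $R$ replaces $A_i$, we obtain $t(Q_i)\le c(R)+k-2\le2k-3$. By Corollary~\ref{cor:absorb} and Lemma~\ref{lem:flow} with $u\equiv\infty$, there is a system $(G[Q_i],e',F\cap Q_i)$ with $e'\ge e|_{Q_i}$ and $e'(Q_i)=c(R)$. Lemma~\ref{lem:minimal}(b) now gives $t(Q_i)+|F\cap Q_i|\ge2k-1$, and hence
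\[
t(Q_i)-c(A_i)\ge k-|F\cap Q_i|.
\]
Substituting this into \eqref{eq:count} for the original cover yields \eqref{eq:private}. Two private parts of size at least two would contribute at least $2k-|F|>k-1$ to \eqref{eq:count}, which is impossible.
\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose that a minimum cover has distinct singleton private parts $Q_i$ and $Q_l$, and that $G$ has an arc from a vertex $v\in O_{il}\sm F$ to $x_l$. Then some minimum cover has a private part $Q$ with $\{x_i,v\}\subseteq Q\subseteq O_{il}+x_i$.
\end{lemma}

\begin{proof}
Let $R$ minimize $c$ among the nonempty subsets of $A_l$. Replacing $A_l$ by $R$ gives a minimum cover whose $i$th private part is $Q_i\cap R$. This part is nonempty, so $x_i\in R$. By Corollary~\ref{cor:absorb}, there is a small set $B\supseteq R+v$ that avoids $x_l$. Replacing $A_l$ by $B$ gives a minimum cover whose $i$th private part is $B\cap(O_{il}+x_i+x_l)$, as required.
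\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
If some minimum cover has a private part of size at least two, choose such a cover and such a part $Q_1$ with $f:=|F\cap Q_1|$ minimum. Then $f\ge m\ge2$ by \eqref{eq:private}. Otherwise, choose any minimum cover. In both cases, $Q_2,\dots,Q_m$ are singletons.

Let $Q_i$ and $Q_l$ be distinct singleton private parts. We claim that no arc goes from $O_{il}\sm F$ to $\{x_i,x_l\}$. By symmetry, it suffices to exclude an arc to $x_l$. Given such an arc, Lemma~\ref{lem:exchange} provides a minimum cover with a private part $Q\subseteq O_{il}+x_i$ of size at least two. So the first alternative above applies, and $|F\cap Q|\ge f$. For the chosen cover, this gives
\[
\beta(O)\ge w(O_{il})\ge2(f-1)\ge f,
\]
which contradicts \eqref{eq:private}. This proves the claim.

By the claim, at most $2|F\cap O_{il}|\le w(O_{il})$ arcs go from $O_{il}$ to $\{x_i,x_l\}$. Every other arc that leaves $O_{il}$ also leaves a member of the cover. Hence, if $O_{il}\ne\varnothing$, then
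\begin{equation}\label{eq:class}
k\le t(O_{il})\le\beta(O_{il})+w(O_{il})\le2\beta(O_{il}).
\end{equation}
If $|Q_1|\ge2$, then $\beta(O)<f<k/2$, so $O_{il}=\varnothing$ for all $i,l\ge2$. If all private parts are singletons, then \eqref{eq:count} and \eqref{eq:class} show that $O_{il}$ is nonempty for at most one pair $\{i,l\}$, which we may take to be $\{1,2\}$.

Put $X:=\{x_2,\dots,x_m\}\subseteq A_1$. In either case, every $v\in A_1\sm X$ now satisfies $I(v)\subseteq\{2,\dots,m\}$ and $|I(v)|\ge3$. If $m\le3$, then $A_1=X$ has at most two vertices, contrary to Corollary~\ref{cor:meet}. Together with \eqref{eq:count}, this shows that $4\le m\le k-1$. Two cases remain.

\smallskip
\noindent\textbf{Case 1 ($|Q_1|\ge2$ or $O_{12}\ne\varnothing$).}
Put $U:=Z\sm A_1$. If $|Q_1|\ge2$, then \eqref{eq:private} gives $a\le f-m\le w(Q_1)-m$. Otherwise, \eqref{eq:count} and \eqref{eq:class} give $a\le k-1-m-\beta(O_{12})\le w(O_{12})-m$. Since $Q_1\cup O_{12}\subseteq U$, we have $a\le w(U)-m$ in both situations. Every arc from $X$ to $A_1\sm X$ is counted by $a$. Therefore,
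\begin{align*}
t(X)&\le g(X)+d(X,U)+a\\
&\le\bigl(t(Z)-g(U)\bigr)+\bigl(c(A_1)-e(U)\bigr)+w(U)-m\\
&\le3k-4-m\le3k-8.
\end{align*}
On the other hand, $3\le|X|\le k-2$, so \eqref{eq:simple} gives $t(X)\ge3k-6$, a contradiction.

\smallskip
\noindent\textbf{Case 2 ($|Q_1|=1$ and $O_{12}=\varnothing$).}
Every $v\in O$ satisfies $|I(v)|\ge3$, so every arc leaving $X+x_1$ is counted by $a$. By \eqref{eq:simple}, \eqref{eq:total}, and \eqref{eq:count},
\[
m(k-m+1)\le t(X+x_1)\le t(Z)+a\le3k-4-m.
\]
Thus $m(k-m+2)\le3k-4$. The left-hand side is concave in $m$ and equals $3k-3$ at both $m=3$ and $m=k-1$, a contradiction.

\smallskip
This completes the proof of Theorem~\ref{thm:critical}, and hence of Theorem~\ref{thm:main}.
\end{proof}

\section{Necessity of the Hypotheses}\label{sec:sharp}
In this section, we check that both hypotheses of Theorem~\ref{thm:main} are needed. Minimum outdegree $k-1$ is not sufficient, since a digraph in which all outdegrees equal $k-1$ has $\lambda(x,y)\le k-1$ for every pair. Simplicity is needed even if the two vertices are not required to be adjacent.

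\begin{proposition}\label{prop:parallel}
For every $k\ge5$, there is a loopless digraph with parallel arcs in which all outdegrees equal $k$ and $\lambda(v,v')\le k-1$ for all distinct vertices $v$ and $v'$.
\end{proposition}

\begin{proof}
For $i=1,2$, take four vertices $p_i,q_i,x_i,y_i$. Add $k-2$ copies of each of the arcs $p_iq_i$, $q_ip_i$, and $x_iy_i$, two copies of each of $p_ix_i$ and $q_ix_i$, one copy of each of $x_ip_i$ and $x_iq_i$, and $k-1$ copies of $y_ix_i$. Finally, add the arcs $y_1y_2$ and $y_2y_1$. Then every outdegree equals $k$.

The sets $\{p_i,q_i\}$, $\{p_i,q_i,x_i\}$, and $\{p_i,q_i,x_i,y_i\}$ are left by $4$, $k-2$, and $1$ arcs and entered by $2$, $k-1$, and $1$ arcs, respectively. These sets separate every pair of vertices other than the pairs $\{p_i,q_i\}$. Since $p_i$ and $q_i$ have indegree $k-1$, the bound holds for these pairs as well.
\end{proof}

\end{document}
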